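# The optimal quasi-optimality constant for low-rank tensor solvers

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $Au^*=b$ be a symmetric positive definite system with condition number at most $\kappa$ on a tensor space of order $d$. Suppose that a polynomial-time solver may return a tensor train of rank $cr$, and that its squared energy error is compared with that of the best tensor train of rank $r$. We prove that, unless P = NP, the threshold for the achievable ratio is exactly

$$1+\frac{\kappa}{c-1}.$$

The upper bound comes from a globally convergent iteration whose ranks and number of steps do not depend on $d$. It holds in every hierarchical format and for every smooth strongly convex objective, with no assumption on the solution. The lower bound is new already for $A=I$, where it shows that tensor train rounding to a prescribed rank admits no constant-factor approximation.

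We also give an adaptive solver for arbitrary contractions in which all iterates have instance-optimal ranks, with constants independent of $d$. Finally, under the Small-Set Expansion Hypothesis, the factor $\sqrt{d-1}$ of TT-SVD is optimal for every fixed $d$.

## 1. Introduction

Let $H=H_1\otimes\dots\otimes H_d$ be a tensor product of real separable Hilbert spaces. For $t\subset\{1,\dots,d\}$, let $\operatorname{rank}_t x$ be the rank of the matricization of $x$ that separates the modes in $t$ from the others.

A *format* is a family $\mathcal T$ of nonempty proper subsets of $\{1,\dots,d\}$, any two of which are nested or disjoint. This includes the Tucker and hierarchical Tucker formats. The tensor train (TT) format consists of the sets $\{1,\dots,j\}$, $j<d$. Put

$$\mathcal M_r=\{x\in H:\operatorname{rank}_t x\le r\ \text{ for all }t\in\mathcal T\},\qquad e_r(u)=\inf_{v\in\mathcal M_r}\|u-v\|.$$

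A basic question about low-rank methods is whether an equation whose solution has a good approximation in $\mathcal M_r$ can be solved efficiently with comparable rank and error, however large $d$ is.

### Previous results

**Solvers.** Bachmayr and Dahmen [2] obtain near-optimal ranks at intermittent recompression steps, with $d$-dependent tolerances. Ranks may accumulate between these steps.

Bachmayr and Schneider [3] control the rank of every iterate by soft thresholding, for two classes of solutions. At accuracy $\varepsilon$, their Theorem 5.1 gives ranks

$$O\big(d^{2+1/s}\varepsilon^{-1/s}\big)\qquad\text{or}\qquad O\big(d^2\log^{1/\beta}(d/\varepsilon)\big)\tag{1}$$

when the singular values of the matricizations of $u^*$ are $O(i^{-s-1/2})$ or $O(e^{-c_0i^\beta})$, respectively.

For sparse vectors and for matrices, thresholded gradient methods are known to converge globally when the sparsity or rank is enlarged by a factor depending on $\kappa$ [9, 11].

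**Rounding, the case $A=I$.** TT-SVD [13] returns rank $r$ and squared error at most $(d-1)e_r(u)^2$. The hierarchical SVD [6] has the factor $2d-3$. Problem 6.1 of [1] asks whether such factors can be improved in polynomial time. Mahankali, Woodruff and Zhang [12] obtain the factor $1+\varepsilon$ with rank $\tilde O(dr/\varepsilon)$.

Recently, Cedillo Vayson de Pradenne and Cotler [4] obtained rank $k\ge r$ and squared error at most

$$\frac{k+1}{k+1-r}\,e_r(u)^2.\tag{2}$$

They use a sweep that shrinks squared singular values, as in Frequent Directions [10].

**Lower bounds.** Exact best approximation is NP-hard [8], and [12] gives running-time lower bounds for factors tending to 1. Fahrbach and Ghadiri [5] show that the analyses of several particular Tucker algorithms are tight. I know of no earlier result that excludes a constant-factor algorithm.

### New results

Let $f:H\to\mathbb R$ be 1-strongly convex with $\kappa$-Lipschitz gradient, and put $\Delta=f-\min f$. The main example is

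$$f(x)=\tfrac12\langle Ax,x\rangle-\langle b,x\rangle,\qquad I\preceq A\preceq\kappa I,\qquad \Delta(x)=\tfrac12\|x-u^*\|_A^2.\tag{3}$$

**Theorem 1 (solver).** Fix any format. Let $1\le r\le k$ and $\varepsilon,\zeta\in(0,1]$. The algorithm of Section 3 returns $w\in\mathcal M_k$ with

$$\Delta(w)\le\Big(1+(1+\varepsilon)\frac{\kappa r}{k+1-r}\Big)\inf_{v\in\mathcal M_r}\Delta(v)+\zeta\,\Delta(0).$$

All its iterates have rank at most $K=\lceil 4(k+1+2\kappa r)/\varepsilon\rceil$. The number of gradient steps and roundings is

$$O\Big(\frac{\kappa+k/r}{\varepsilon}\,\log\frac{2k}{\varepsilon}\,\log\frac{2\kappa k}{\zeta}\Big).$$

Suppose that in (3) the mode sizes are at most $n$ and that $A,b$ are given with TT ranks $R_A,R_b$. Then one step costs $O(dn^2R^2+dnR^3)$ operations, where $R=(R_A+2)K+R_b$. The total cost is linear in $d$ and polynomial in $n,R_A,R_b,k,\kappa,1/\varepsilon$ and $\log(1/\zeta)$. As is customary for TT-SVD, we count exact arithmetic operations and charge the standard cost for a matrix SVD.

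**Theorem 2 (matching lower bound).** Fix rational $c\ge1$ and $\kappa\ge1$, and a constant

$$C<1+\frac{\kappa}{c-1}\qquad(\text{any finite }C\text{ if }c=1).$$

There is $\zeta>0$ for which the following task is NP-hard, even when all mode sizes are 2. Given $r$ and rational TT representations of $A,b$ as in (3), find a tensor train $w\in\mathcal M_{\lfloor cr\rfloor}$ with

$$\Delta(w)\le C\inf_{v\in\mathcal M_r}\Delta(v)+\zeta\Delta(0).$$

For $c>1$ and $k=\lfloor cr\rfloor$ we have $r/(k+1-r)<1/(c-1)$, so the two theorems match for every $c$ and $\kappa$. Equivalently, the threshold rank for coming within a factor $1+\alpha$ of the best rank-$r$ value of $\Delta$ is $(1+\kappa/\alpha)r$.

For $\kappa=1$, Theorem 2 shows that the tradeoff (2) is optimal at every fixed oversampling ratio. It also shows that no constant factor is achievable without oversampling.

The next result treats the adaptive setting of [3], where an accuracy is prescribed and the ranks are unknown.

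**Theorem 3 (instance-optimal ranks of all iterates).** Fix any format. Let $F:H\to H$ be a contraction with known constant $\rho\in(0,1)$ and fixed point $u^*$. Put $r^*(\eta)=\min\{r\ge 0:e_r(u^*)\le\eta\}$. Given $\varepsilon>0$, the algorithm of Section 5 returns $x$ with $\|x-u^*\|\le\varepsilon$. Every iterate has rank at most

$$k_\varepsilon=\frac4{1-\rho}\;r^*\Big(\frac{(1-\rho)^2\varepsilon}{48}\Big).$$

The number of evaluations of $F$ is $O_\rho\big(\log(2+\|F(0)\|/\varepsilon)+\log(2+k_\varepsilon)\big)$.

By [6], $e_r(u^*)^2$ is at most the sum of the squared singular value tails of the matricizations. So Theorem 3 improves (1) to

$$O\big(d^{1/(2s)}\varepsilon^{-1/s}\big)\qquad\text{and}\qquad O\big(\log^{1/\beta}(d/\varepsilon)\big).$$

The dimension now enters only through the best approximation ranks of $u^*$ itself. The theorem also provides the a posteriori scheme for general contractions suggested in the conclusion of [3].

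In Theorem 2 the order $d$ grows with the input. For fixed order we prove the following conditional answer to [1, Problem 6.1].

**Theorem 4 (optimality of TT-SVD).** Assume the Small-Set Expansion Hypothesis [14]. Fix $d\ge3$ and $C<d-1$. Given $r$ and all entries of a tensor $u$ of order $d$, it is NP-hard to find $w$ of TT rank at most $r$ with $\|u-w\|^2\le C\,e_r(u)^2$.

## 2. A stability property of rounding

We use the shrinkage sweep of [4], written in operator form.

Number $\mathcal T=\{t_1,\dots,t_E\}$ so that $t_i\subseteq t_j$ implies $i\le j$. Call an operator *$t$-local* if it has the form $X\otimes I$, with $X$ acting on the modes in $t$. We need one property.

> **(P)** If $i\le j$, a $t_i$-local operator does not increase $\operatorname{rank}_{t_j}$.

Indeed, $t_i$ is either contained in $t_j$ or disjoint from it. The operator therefore multiplies the $t_j$-matricization from the left or from the right.

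Fix $k\ge0$ and put $u_0=u$. For $j=1,\dots,E$, take the singular value decomposition

$$u_{j-1}=\sum_i\sigma_i\,p_i\otimes q_i,\qquad \sigma_1\ge\sigma_2\ge\cdots,$$

with respect to $t_j$, padding the singular values with zeros. Set $\tau_j=\sigma_{k+1}$ and

$$B_j=\sum_{i:\ \sigma_i>\tau_j}\sqrt{1-\tau_j^2/\sigma_i^2}\;\,p_ip_i^{\mathsf T}\otimes I,\qquad u_j=B_ju_{j-1}.$$

The rounded tensor is

$$\mathcal R_k(u)=B_1B_2\cdots B_E\,u_E.$$

**Lemma 5.** Let $0\le r\le k$, $\theta=r/(k+1)$ and $w=\mathcal R_k(u)$. Then $w\in\mathcal M_k$, and every $v\in\mathcal M_r$ satisfies

$$\text{(a)}\quad\|w-u\|^2\le\frac{\|u-v\|^2}{1-\theta},\qquad\qquad\text{(b)}\quad\|w-v\|^2\le\frac{\|u-v\|^2}{1-\theta}.$$

Part (a) is the bound (2) of [4]. Our solvers rest on part (b), which takes the place of the non-expansiveness used in [3]. From (a), the triangle inequality gives only $\|w-v\|\le(1+(1-\theta)^{-1/2})\|u-v\|$. That factor is at least 2, which is too large for use after each step of a slowly contracting iteration.

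*Proof.* The tensor $B_j\cdots B_Eu_E$ has $t_j$-rank at most $k$. By (P), so does $w$.

Put

$$B=B_E\cdots B_1,\qquad D_j=(I-B_j^2)^{1/2}B_{j-1}\cdots B_1.$$

Telescoping gives $\|x\|^2=\|Bx\|^2+\sum_j\|D_jx\|^2$ for all $x$. Hence

$$Vx=(Bx,D_1x,\dots,D_Ex)$$

defines an isometry $H\to H^{E+1}$.

With $y=(Bu,0,\dots,0)$ we have $w=V^*y$. Since $V^*V=I$ and $\|V^*\|\le1$, it follows that $\|w-x\|\le\|y-Vx\|$ for every $x$. Taking $x=u$ and $x=v$ gives

$$\|w-u\|^2\le\sum_j\|D_ju\|^2,\qquad\|w-v\|^2\le\|B(u-v)\|^2+\sum_j\|D_jv\|^2.\tag{4}$$

The $t_j$-matricization of $D_ju$ has singular values $\min(\sigma_i,\tau_j)$. Its spectral norm is thus at most $\tau_j$, and $\|D_ju\|^2\ge(k+1)\tau_j^2$. By (P), $D_jv$ has $t_j$-rank at most $r$, so its nuclear norm is at most $\sqrt r\,\|D_jv\|$. Therefore

$$|\langle D_ju,D_jv\rangle|\le\tau_j\sqrt r\,\|D_jv\|\le\sqrt\theta\,\|D_ju\|\,\|D_jv\|.$$

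Completing the square gives

$$\|D_j(u-v)\|^2\ge(1-\theta)\max\{\|D_ju\|^2,\|D_jv\|^2\}.$$

Insert this in (4) and use $\|V(u-v)\|=\|u-v\|$. ∎

**Cost.** Suppose $t_i$ is a maximal member of $\mathcal T$ strictly inside $t_j$. Then $B_{i+1},\dots,B_{j-1}$ act on modes disjoint from $t_i$, so $u_{j-1}$ still lies in the range of $B_i$. Thus the retained vectors $p_i$ form nested bases in which $u_E$ is represented. The final application of $B_E,\dots,B_1$ only rescales these bases diagonally.

For a right-orthogonalized tensor train, this is a small change to TT-SVD. Let $P\Sigma Q^{\mathsf T}$ be the retained part of the SVD of the current core, and put $G=(I-\tau_j^2\Sigma^{-2})^{1/2}$. Store $PG$ and pass $G\Sigma Q^{\mathsf T}$ to the next core. For input rank $R$ the cost is $O(dnR^3)$. On a binary dimension tree, a depth-first sweep costs $O(dnR^2+dR^4)$, as in [3, Remark 3.1].

## 3. The optimal solver: proof of Theorem 1

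The algorithm alternates a proximal point step [15] with rounding to rank $k$. The proximal step is chosen just long enough to offset the expansion in Lemma 5(b). It is carried out approximately, by gradient steps rounded to the larger rank $K$.

Put

$$\theta=\frac r{k+1},\quad\delta=\frac{\varepsilon\theta}4,\quad\lambda=\frac{(1+\varepsilon)\theta}{1-\theta},\quad\mu=1+\lambda,\quad L=1+\kappa\lambda,\quad p=\frac\mu L.$$

Here $L$ is the constant claimed in Theorem 1. Directly from the definitions,

$$\delta\le\frac14,\qquad\mu(1-\theta)=1+4\delta,\qquad 1\le\frac1p\le1+\frac{\kappa\lambda}{1+\lambda}\le1+2\kappa\theta.\tag{5}$$

In particular,

$$\frac r{K+1}\le\frac{\delta}{1+2\kappa\theta}\le\delta p.\tag{6}$$

Let

$$J=\Big\lceil\frac4{3p}\ln\frac3{\delta(1-\theta)}\Big\rceil,\qquad M=\Big\lceil\frac1\delta\ln\frac{4(\kappa+1/\theta)}\zeta\Big\rceil.$$

**Algorithm.** Set $w_0=0$. For $m=0,\dots,M-1$:

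1. Set $x_0=w_m$. For $j=0,\dots,J-1$, compute
$$x_{j+1}=\mathcal R_K\Big(x_j-\tfrac1L\big(\lambda\nabla f(x_j)+x_j-w_m\big)\Big).$$
2. Set $w_{m+1}=\mathcal R_k(x_J)$.

Return the tensor among $w_0,\dots,w_M$ with the smallest value of $f$.

The rank bounds follow from Lemma 5. The step count follows from (5) and $\theta(1-\theta)\ge1/(4k)$. It remains to prove the error bound.

Fix $v\in\mathcal M_r$. Since $0\in\mathcal M_r$, we may assume $\Delta(v)\le\Delta(0)$. For $0\le m\le M$ define

$$\phi_m(x)=\lambda\Delta(x)+\tfrac12\|x-w_m\|^2,\qquad G_m=\phi_m(v)-\min\phi_m,$$

$$h_m=\tfrac12\|w_m-v\|^2,\qquad s_m=\frac{\Delta(w_m)}L-\Delta(v).$$

The function $\phi_m$ is $\mu$-strongly convex with $L$-Lipschitz gradient. We use the standard fact that a function $\phi$ with $\ell$-Lipschitz gradient satisfies $\|\nabla\phi(x)\|^2\le2\ell(\phi(x)-\min\phi)$.

**Step 1: a bound for $G_m$.** For every $x$,

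$$\Delta(w_m)\le\Delta(x)+\|\nabla f(x)\|\,\|w_m-x\|+\frac\kappa2\|w_m-x\|^2\le\Big(\sqrt{\Delta(x)}+\sqrt{\kappa/2}\,\|w_m-x\|\Big)^2.$$

By Cauchy–Schwarz, the right side is at most $(1/\lambda+\kappa)\phi_m(x)$. Hence $\min\phi_m\ge\lambda\Delta(w_m)/L$. Since $\phi_m(v)=\lambda\Delta(v)+h_m$, we obtain

$$0\le G_m\le h_m-\lambda s_m.\tag{7}$$

**Step 2: the inner loop.** Fix $m<M$. Put $a_j=\frac12\|x_j-v\|^2$ and $g=\nabla\phi_m(x_j)$. We have

$$\langle g,v-x_j\rangle\le\phi_m(v)-\phi_m(x_j)-\mu a_j,\qquad\|g\|^2\le2L\big(\phi_m(x_j)-\min\phi_m\big).$$

Expanding the square, the terms with $\phi_m(x_j)$ cancel:

$$\tfrac12\|x_j-g/L-v\|^2\le(1-p)a_j+G_m/L.$$

Lemma 5(b) and (6) now give

$$(1-\delta p)\,a_{j+1}\le(1-p)a_j+G_m/L.$$

Put $\omega=(1-p)/(1-\delta p)$, so that $1-\omega=p(1-\delta)/(1-\delta p)\ge3p/4$. Summing the geometric series and using the choice of $J$,

$$a_J\le\omega^Jh_m+\frac{G_m}{\mu(1-\delta)}\le\frac{\delta(1-\theta)}3h_m+\frac{G_m}{\mu(1-\delta)}.$$

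**Step 3: the outer loop.** By Lemma 5(b) and (5),

$$h_{m+1}\le\frac{a_J}{1-\theta}\le\frac\delta3h_m+\frac{G_m}{(1+4\delta)(1-\delta)}\le\frac\delta3h_m+\Big(1-\frac{4\delta}3\Big)G_m.\tag{8}$$

The last step uses $(1+4\delta)(1-\delta)\ge1+2\delta$ and $(1+2\delta)^{-1}\le1-4\delta/3$. Both hold for $\delta\le1/4$.

If some $s_m$ is negative, then $\Delta(w_m)<L\Delta(v)$. Otherwise (7) gives $G_m\le h_m$ for all $m$, and (8) gives $h_{m+1}\le(1-\delta)h_m$. Applying (7) once more yields $\lambda s_M\le h_M\le e^{-\delta M}h_0$. In both cases,

$$\min_m\Delta(w_m)\le L\Delta(v)+\frac L\lambda e^{-\delta M}h_0.$$

We have $L/\lambda\le\kappa+1/\theta$. If $u^*$ is the minimizer of $f$, strong convexity gives

$$h_0\le\|v-u^*\|^2+\|u^*\|^2\le2\Delta(v)+2\Delta(0)\le4\Delta(0).$$

By the choice of $M$, the additive term is at most $\zeta\Delta(0)$. The algorithm does not depend on $v$, so we may take the infimum over $v$. ∎

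## 4. The matching lower bound: proof of Theorem 2

In this section the format is TT. For $u\neq0$, define the best fidelity at rank $r$ by

$$\Phi_r(u)=\max_{x\in\mathcal M_r,\ \|x\|=1}\frac{\langle u,x\rangle^2}{\|u\|^2}.$$

**Proposition 6.** Fix a rational $c\ge1$ and $\varepsilon\in(0,\frac1{2c})$. Given $r$ and a nonzero rational tensor train $u$ with mode sizes 2, it is NP-hard to distinguish

$$\Phi_r(u)\ge\frac1c-\varepsilon\qquad\text{from}\qquad\Phi_{\lfloor cr\rfloor}(u)\le\varepsilon.$$

We reduce from the following result. A vertex set is *independent* if it contains no hyperedge.

**Theorem (Guruswami and Lee [7]).** Fix integers $Q,q\ge2$ and $\eta>0$. Given a $Qq$-uniform hypergraph on $N$ vertices, it is NP-hard to distinguish the following cases.

- **Yes:** the vertices can be coloured with $q$ colours so that every hyperedge contains at least $Q-1$ vertices of each colour.
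- **No:** every independent set has at most $\eta N$ vertices.

Our tensor has one summand for each vertex. At a cut assigned to a hyperedge, the summands of its vertices have large rank and all other summands have rank one. A rank bound then prevents an approximation from retaining all vertices of the hyperedge. We repeat each hyperedge many times so that this conclusion holds for arbitrary approximations, including those that mix the summands.

### The construction

Choose an integer $q\ge\max\{4c,4/\varepsilon\}$. Take a hypergraph as above with $Q=q$ and $\eta=\varepsilon/4$. Put

$$s=\lfloor q/c\rfloor-3,\qquad M=N^2,\qquad T=MN^2,\qquad r=q(s+2)M.$$

Then $s\ge1$ and

$$cr+1\le q(q-c)M+1<q^2M.\tag{9}$$

Arrange *blocks* in a row, $T$ for each hyperedge, and let $e(t)$ be the hyperedge of block $t$. Each block consists of two consecutive *registers*. Each register consists of $\lceil\log_2(NM)\rceil$ modes of size 2.

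In a register, fix distinct standard basis vectors $|i,a\rangle$ for $1\le i\le N$ and $1\le a\le M$. We call $i$ the *label* of $|i,a\rangle$. Define

$$\varphi_{i,t}=\begin{cases}M^{-1/2}\sum_{a=1}^M|i,a\rangle\otimes|i,a\rangle,&i\in e(t),\\[2pt] |i,1\rangle\otimes|i,1\rangle,&i\notin e(t),\end{cases}\qquad\psi_i=\bigotimes_t\varphi_{i,t},\qquad u=\sum_{i=1}^N\psi_i.$$

The $\psi_i$ are orthonormal, so $\|u\|^2=N$. Each $\varphi_{i,t}$ is a sum of at most $M$ standard basis tensors, with coefficients $1$ or $1/N$. Hence a rational TT representation of $u$ of rank at most $NM$ can be written down in polynomial time.

### The Yes case

Let $S$ be the union of the $s$ largest colour classes, and put $v=\sum_{i\in S}\psi_i$. Every hyperedge contains at most

$$q^2-(q-s)(q-1)\le q(s+1)$$

vertices of $S$.

Consider a cut inside block $t$ or at its boundary. There $\psi_i$ has rank at most $M$ if $i\in e(t)$, and rank 1 otherwise. So all ranks of $v$ are at most $q(s+1)M+N\le r-1$. Consequently,

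$$\Phi_r(u)\ge\frac{|S|}N\ge\frac sq\ge\frac1c-\frac4q\ge\frac1c-\varepsilon.$$

### The No case

Let $x$ be any unit tensor whose TT ranks are all less than $q^2M$. By (9), it suffices to show that $\langle u,x\rangle^2\le\varepsilon N$.

**Each block gives a tensor orthogonal to $x$.** Fix a block $t$ and cut between its two registers. For $i\in e(t)$ and $1\le a\le M$, put

$$\ell_{ia}=\Big(\bigotimes_{t'<t}\varphi_{i,t'}\Big)\otimes|i,a\rangle,\qquad \varrho_{ia}=|i,a\rangle\otimes\bigotimes_{t'>t}\varphi_{i,t'}.$$

These are orthonormal families of size $q^2M$ on the two sides of the cut. The square matrix with entries $\langle\ell_{ia}\otimes\varrho_{jb},x\rangle$ has rank less than $q^2M$. It therefore has a unit null vector $\xi$. Set

$$z_t=\sum_{i,j\in e(t)}z_t^{ij},\qquad z_t^{ij}=\sum_{a,b}\xi_{ia}\xi_{jb}\;\ell_{ia}\otimes\varrho_{jb}.$$

Then $\|z_t\|=1$ and $\langle z_t,x\rangle=0$.

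For $i\in e(t)$ we have $\langle z_t,\psi_i\rangle=M^{-1/2}\pi_{t,i}$, where $\pi_{t,i}=\sum_a\xi_{ia}^2$. The numbers $\pi_{t,i}$ form a probability vector on $e(t)$. Subtracting the orthogonal projection onto these $\psi_i$ gives

$$z_t=M^{-1/2}\sum_{i\in e(t)}\pi_{t,i}\psi_i+y_t,\qquad\|y_t\|\le1.\tag{10}$$

**The remainders $y_t$ are mutually orthogonal.** We can write

$$y_t=\sum_{i\ne j}z_t^{ij}+\sum_i y_t^i,\qquad y_t^i=z_t^{ii}-\langle z_t^{ii},\psi_i\rangle\psi_i.$$

Here $y_t^i$ is obtained from $\psi_i$ by replacing the factor $\varphi_{i,t}$ with a vector orthogonal to it, still with label $i$ in both registers.

Let $t'\ne t$. For $i\ne j$, the tensor $z_t^{ij}$ has different labels in the two registers of block $t$, whereas every term of $y_{t'}$ has equal labels there. So $z_t^{ij}\perp y_{t'}$, and symmetrically $z_{t'}^{ij}\perp y_t$.

It remains to compare $y_t^i$ with $y_{t'}^{i'}$. If $i\ne i'$, they are orthogonal because their labels differ. If $i=i'$, their factors in block $t$ are orthogonal. Thus $y_t\perp y_{t'}$.

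**Decoding an independent set.** Fix a hyperedge $e$ and average (10) over its $T$ blocks. The averaged remainder has norm at most $T^{-1/2}$. Taking the inner product with $x$ gives

$$\sum_{i\in e}\bar\pi_i\langle\psi_i,x\rangle\le\sqrt{M/T}=\frac1N$$

for a probability vector $\bar\pi$ on $e$. Hence every hyperedge contains a vertex $i$ with $\langle\psi_i,x\rangle\le1/N$.

The set $S=\{i:\langle\psi_i,x\rangle>1/N\}$ is therefore independent, and $|S|\le\eta N$. A single vertex is also independent, so $\eta N\ge1$. It follows that

$$\langle u,x\rangle\le\Big\|\sum_{i\in S}\psi_i\Big\|+1\le\sqrt{\eta N}+1\le2\sqrt{\eta N}.$$

The same holds for $-x$. So $\langle u,x\rangle^2\le4\eta N=\varepsilon N$, which proves Proposition 6. ∎

### From the fidelity gap to linear systems

Given $u$ from Proposition 6, put

$$A=I+(\kappa-1)\frac{uu^{\mathsf T}}{\|u\|^2},\qquad b=\kappa u.$$

Both have rational TT representations computable in polynomial time. Moreover, $I\preceq A\preceq\kappa I$ and $u^*=u$.

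Let $x$ be a unit tensor and put $\Phi=\langle u,x\rangle^2/\|u\|^2$. Then

$$\|u\|_A^2=\kappa\|u\|^2,\qquad\langle u,x\rangle_A^2=\kappa^2\|u\|^2\Phi,\qquad\|x\|_A^2=1+(\kappa-1)\Phi.$$

Minimizing over the multiples of $x$ gives

$$\min_{\alpha\in\mathbb R}\Delta(\alpha x)=\chi(\Phi)\,\Delta(0),\qquad\chi(\Phi)=\frac{1-\Phi}{1+(\kappa-1)\Phi}.$$

The function $\chi$ is continuous and decreasing on $[0,1]$, with

$$\chi(0)=1,\qquad\chi(1/c)=\frac{c-1}{c-1+\kappa}.$$

We may assume $C\ge0$. The hypothesis on $C$ says that $C\chi(1/c)<1$. So we can choose $\varepsilon,\zeta>0$, with $\varepsilon$ rational and less than $\frac1{2c}$, such that

$$C\chi(1/c-\varepsilon)+\zeta<\chi(\varepsilon).$$

In the Yes case, any $w$ as in Theorem 2 has $\Delta(w)<\chi(\varepsilon)\Delta(0)$. In the No case, every $w\in\mathcal M_{\lfloor cr\rfloor}$ has $\Delta(w)\ge\chi(\varepsilon)\Delta(0)$. Both $\Delta(w)$ and $\Delta(0)$ can be evaluated exactly in polynomial time from the TT representations, so such a $w$ decides between the two cases. ∎

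**Remark.** The hardness is not confined to poorly approximable solutions. Add any multiple of an elementary tensor to $u^*$ and adjust $b$ accordingly. This translation changes ranks by at most one, which both the Yes case and (9) allow. So Theorem 2 with $\zeta=0$ also holds for instances whose best relative error at rank $r$ is below any fixed positive constant.

## 5. Adaptive ranks: proof of Theorem 3

We first analyze the iteration at a fixed rank.

**Lemma 7.** Suppose that $k+1\ge2r/(1-\rho)$ and $x_{m+1}=\mathcal R_k(F(x_m))$. Then

$$\|x_m-u^*\|\le\rho^{m/2}\|x_0-u^*\|+\frac{6}{1-\rho}\,e_r(u^*).$$

*Proof.* Take $v\in\mathcal M_r$ and put $e=\|v-u^*\|$. We have $1-r/(k+1)\ge(1+\rho)/2$ and

$$\|F(x_m)-v\|\le\rho\|x_m-u^*\|+e\le\rho\|x_m-v\|+(1+\rho)e.$$

Lemma 5(b) gives

$$\|x_{m+1}-v\|\le\sqrt{\frac2{1+\rho}}\,\big(\rho\|x_m-v\|+(1+\rho)e\big)\le\sqrt\rho\,\|x_m-v\|+2e.$$

Hence $\|x_m-v\|\le\rho^{m/2}\|x_0-v\|+4e/(1-\rho)$. Replacing $v$ by $u^*$ on both sides costs at most $2e$. Now take the infimum over $v$. ∎

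**Algorithm.** Put $J=\lceil\frac2{1-\rho}\ln\frac8{1-\rho}\rceil$. Start with $x=0$, $k=0$ and $\eta=\|F(0)\|$. While $\eta>(1-\rho)\varepsilon$:

1. Compute $y=(\mathcal R_k\circ F)^J(x)$.
2. If $\|F(y)-y\|\le\eta/2$, replace $(x,\eta)$ by $(y,\eta/2)$. Otherwise replace $k$ by $2k+1$.

Return $x$.

*Proof of Theorem 3.* Every $z$ satisfies

$$(1-\rho)\|z-u^*\|\le\|F(z)-z\|\le2\|z-u^*\|.$$

The algorithm maintains $\|F(x)-x\|\le\eta$. So $\|x-u^*\|\le\eta/(1-\rho)$ throughout, and the output has error at most $\varepsilon$.

Consider one pass of the loop, and put $r=\lfloor(1-\rho)(k+1)/2\rfloor$. Since $\rho^{J/2}\le(1-\rho)/8$, Lemma 7 yields

$$\|F(y)-y\|\le\frac\eta4+\frac{12}{1-\rho}e_r(u^*).$$

If the test fails, then $e_r(u^*)>(1-\rho)\eta/48$. This implies

$$r^*\Big(\frac{(1-\rho)\eta}{48}\Big)\ge r+1>\frac{(1-\rho)(k+1)}2.$$

The updated value of $k$ therefore satisfies

$$k\le\frac4{1-\rho}\,r^*\Big(\frac{(1-\rho)\eta}{48}\Big).\tag{11}$$

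This inequality holds initially and is preserved when $\eta$ decreases. So at every moment the rank is bounded in terms of the accuracy certified at that moment.

Inside the loop we have $\eta>(1-\rho)\varepsilon$, and (11) gives $k\le k_\varepsilon$. This number is finite because finite sums of elementary tensors are dense in $H$. Each failed test doubles $k+1$, so at most $\log_2(k_\varepsilon+1)$ tests fail. Each successful test halves $\eta$. Since one pass uses $J+1$ evaluations of $F$, the stated count follows. ∎

## 6. Fixed order: proof of Theorem 4

The Small-Set Expansion Hypothesis [14] asserts that for every $\eta>0$ there is $\delta>0$ for which the following problem is NP-hard. The input is a regular graph on $N$ vertices with random walk matrix $P$. With $m=\delta N$, distinguish:

- **Yes:** some set $S$ of size $m$ has $\mathbf 1_S^{\mathsf T}P\mathbf 1_S\ge(1-\eta)m$.
- **No:** every set $S$ of size $m$ has $\mathbf 1_S^{\mathsf T}P\mathbf 1_S\le\eta m$.

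We may assume $m\ge2$. Let $D$ be the degree, and put $E=d-1$ and $r=N-m$.

**The construction.** Index modes $1$ and $d$ by vertices and the other modes by directed edges. Regard a vertex as its own start and end. An index tuple is *consistent at cut $j$* if its $j$th index ends where its $(j+1)$st index starts. Tuples consistent at all cuts correspond to walks $(x_1,\dots,x_E)$.

Let $u$ equal $D^{-(E-1)/2}$ on walks and zero elsewhere. Up to an irrelevant scalar, this is a 0/1 tensor of polynomial size. At cut $j$,

$$u=\sum_x\ell_{j,x}\otimes\varrho_{j,x},$$

where $\ell_{j,x}$ and $\varrho_{j,x}$ are the normalized indicators of the partial walks that end and start at $x$. Both families are orthonormal.

**The Yes case.** Delete from $u$ all walks that visit $S$. The result has rank at most $N-m$ at every cut. A deleted walk either starts in $S$ or enters $S$ from outside in one of its $E-1$ steps. Hence

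$$e_r(u)^2\le m+(E-1)\eta m\le m(1+E\eta).\tag{12}$$

**The No case.** Let $\mathcal P=\{a\in[0,1]^N:\sum_xa_x=m\}$. We first show that

$$a^{\mathsf T}Pa'\le6\eta m\qquad\text{for all }a,a'\in\mathcal P.\tag{13}$$

By bilinearity it suffices to treat the extreme points $\mathbf 1_S,\mathbf 1_{S'}$, where $|S|=|S'|=m$. Put $U=S\cup S'$. A uniformly random $m$-subset of $U$ contains any two given vertices of $U$ with probability at least

$$\frac{m(m-1)}{2m(2m-1)}\ge\frac16.$$

Averaging the No condition over these subsets gives $\mathbf 1_U^{\mathsf T}P\mathbf 1_U\le6\eta m$, which implies (13).

Now let $w\in\mathcal M_r$. For each cut $j$, the $N\times N$ matrix $W_j=(\langle\ell_{j,x}\otimes\varrho_{j,y},w\rangle)_{x,y}$ has rank at most $N-m$. Choose an orthogonal projector $Q_j$ of rank $m$ with $W_jQ_j=0$. Its diagonal $a_j$ lies in $\mathcal P$. The tensor

$$z_j=\sum_{x,y}Q_j(x,y)\,\ell_{j,x}\otimes\varrho_{j,y}$$

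satisfies $\langle z_j,w\rangle=0$ and $\langle z_j,u\rangle=\|z_j\|^2=m$.

The tensor $z_j$ is supported on tuples that are consistent at every cut other than $j$. So for $i<j$, the supports of $z_i$ and $z_j$ meet only in walks. On a walk, $z_j$ equals $a_j(x_j)$ times $u$. Since $P$ maps $\mathcal P$ into itself, (13) gives

$$\langle z_i,z_j\rangle=a_i^{\mathsf T}P^{j-i}a_j\le6\eta m.$$

With $z=\sum_jz_j$, Cauchy–Schwarz yields

$$\|u-w\|^2\ge\frac{\langle z,u-w\rangle^2}{\|z\|^2}\ge\frac{(Em)^2}{Em+6E^2\eta m}=\frac{Em}{1+6E\eta}.\tag{14}$$

Since $C<E$, we can choose $\eta$ with $C(1+E\eta)<E/(1+6E\eta)$. By (12) and (14), the error of a $C$-approximation then distinguishes the two cases. ∎

## 7. Scope of the results

Theorems 1 and 3 remove the dependence on $d$ that is caused by rank truncation. In an application, the condition number and the ranks of the data may themselves depend on $d$. Both theorems are stated in exact arithmetic, and we do not give a floating-point analysis.

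Theorem 2 is a worst-case statement, and it leaves room for better constants for special operators. It is an unconditional NP-hardness result. Only Theorem 4 uses the Small-Set Expansion Hypothesis.
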